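# A short proof of the Reiter–Son formula for the Chern–Moser–Weyl tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiter and Son expressed the pseudohermitian curvature and the Chern–Moser–Weyl tensor of a Levi-nondegenerate real hypersurface in terms of an arbitrary defining function. We prove their formulas in full generality from the definition of the Tanaka–Webster connection, using only the product rule and the derivative of a determinant. We also give a short proof of their application, that the Case–Gover one-form is nontrivial on every nonspherical ellipsoid of revolution in $\mathbb C^3$.

## 1. Statements

### Notation and definitions

Let $M=\{\rho=0\}\subset\mathbb C^{n+1}$ be a smooth Levi-nondegenerate real hypersurface of any signature, with $d\rho\neq0$ on $M$. Put $H=T^{1,0}M$ and $\theta=i\bar\partial\rho|_M$. The letters $X,Y,Z,W$ denote elements or sections of $H$. Latin indices run from $1$ to $n+1$, Greek indices from $1$ to $n$, and repeated indices are summed.

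We write $\varphi(A_1,\dots,A_m)$ for the $m$-th Euclidean derivative of a function $\varphi$, viewed as a symmetric complex multilinear form. For example,
$$\rho(X,Z,\bar W)=\rho_{jl\bar k}X^jZ^l\bar W^k .$$
The Levi form is $h(Z,\bar W)=\rho(Z,\bar W)$. Since it is nondegenerate, there is a unique $(1,0)$-field $\xi$ along $M$ with
$$\rho(\xi)=1,\qquad \rho(\xi,\bar W)=0\quad\text{for all }W\in H. \tag{1}$$
Put $r=\rho(\xi,\bar\xi)$. By (1), the Reeb field of $\theta$ is $T=i(\xi-\bar\xi)$.

The *Tanaka–Webster connection* $\nabla$ [T, W2] is the real connection on $M$ that preserves $H$, $h$ and $T$, and whose torsion satisfies
$$\operatorname{Tor}(X,Z)=0,\qquad \operatorname{Tor}(Z,\bar Y)=ih(Z,\bar Y)T,\qquad \operatorname{Tor}(T,Z)\in\bar H. \tag{2}$$
The *pseudohermitian curvature* is
$$R(X,\bar Y,Z,\bar W)=h\big(\nabla_X\nabla_{\bar Y}Z-\nabla_{\bar Y}\nabla_XZ-\nabla_{[X,\bar Y]}Z,\ \bar W\big).$$

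Greek indices refer to any local frame $Z_\alpha$ of $H$, and are raised with the inverse Levi matrix $h^{\alpha\bar\beta}$. Put $\mathrm{Ric}_{\alpha\bar\beta}=h^{\gamma\bar\sigma}R_{\alpha\bar\beta\gamma\bar\sigma}$ and
$$
\begin{aligned}
(Q\odot h)_{\alpha\bar\beta\gamma\bar\sigma}&=Q_{\alpha\bar\beta}h_{\gamma\bar\sigma}+Q_{\gamma\bar\beta}h_{\alpha\bar\sigma}+Q_{\alpha\bar\sigma}h_{\gamma\bar\beta}+Q_{\gamma\bar\sigma}h_{\alpha\bar\beta},\\
I_{\alpha\bar\beta\gamma\bar\sigma}&=h_{\alpha\bar\beta}h_{\gamma\bar\sigma}+h_{\alpha\bar\sigma}h_{\gamma\bar\beta}.
\end{aligned}
$$
The *Chern–Moser–Weyl tensor* [CM, W2] is the trace-free part of $R$:
$$S=R-\frac{\mathrm{Ric}\odot h}{n+2}+\frac{\operatorname{tr}_h\mathrm{Ric}}{(n+1)(n+2)}\,I. \tag{3}$$

Finally, put
$$G=\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix},\qquad J=-\det G,\qquad L_{\alpha\bar\beta}=(\log|J|)(Z_\alpha,\bar Z_\beta),$$
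$$h_{\alpha\gamma}=\rho(Z_\alpha,Z_\gamma),\qquad h_{\bar\beta\bar\sigma}=\overline{h_{\beta\sigma}},\qquad P^{j\bar k}=h^{\alpha\bar\beta}Z_\alpha^j\bar Z_\beta^k .$$
Step 1 below shows that $J\ne0$ on $M$.

### The theorems

**Theorem 1** ([RS, Theorem 3.1]). *Let*
$$
\begin{aligned}
K_{\alpha\bar\beta\gamma\bar\sigma}={}&-\rho(Z_\alpha,\bar Z_\beta,Z_\gamma,\bar Z_\sigma)+P^{j\bar k}\rho_{\bar k}(Z_\alpha,Z_\gamma)\,\rho_j(\bar Z_\beta,\bar Z_\sigma)\\
&+h_{\bar\beta\bar\sigma}\,\rho(Z_\alpha,Z_\gamma,\bar\xi)+h_{\alpha\gamma}\,\rho(\xi,\bar Z_\beta,\bar Z_\sigma)-r\,h_{\alpha\gamma}h_{\bar\beta\bar\sigma}.
\end{aligned}
$$
*Then*
$$R=K+rI,\qquad h^{\gamma\bar\sigma}K_{\alpha\bar\beta\gamma\bar\sigma}=-L_{\alpha\bar\beta}, \tag{4}$$
$$S=K+\frac{L\odot h}{n+2}-\frac{\operatorname{tr}_hL}{(n+1)(n+2)}\,I. \tag{5}$$

Reiter and Son use the frame $Z_\alpha=\partial_\alpha-(\rho_\alpha/\rho_w)\partial_w$, where $w=z_{n+1}$. They write $|\xi|^2$ for $r$ and $D^\rho_{\alpha\gamma}\varphi$ for $\varphi(Z_\alpha,Z_\gamma)$. In place of $P^{j\bar k}$ they have $\psi^{j\bar k}-\xi^j\bar\xi^k$, where $\psi^{j\bar k}$ is the inverse of $\psi_{j\bar k}=\rho_{j\bar k}+(1-r)\rho_j\rho_{\bar k}$. The two agree, because $\psi=\operatorname{diag}(h_{\alpha\bar\beta},1)$ in the basis $(Z_\alpha,\xi)$.

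**Corollary 2** ([RS, Theorem 1.1]). *Suppose $\rho_{j\bar k}=\delta_{jk}$, and put $B_{\alpha\bar\beta}=h^{\gamma\bar\sigma}h_{\alpha\gamma}h_{\bar\beta\bar\sigma}$. Then*
$$
\begin{aligned}
|\partial\rho|^2R_{\alpha\bar\beta\gamma\bar\sigma}&=I_{\alpha\bar\beta\gamma\bar\sigma}-h_{\alpha\gamma}h_{\bar\beta\bar\sigma},\\
|\partial\rho|^2S_{\alpha\bar\beta\gamma\bar\sigma}&=-h_{\alpha\gamma}h_{\bar\beta\bar\sigma}+\frac{(B\odot h)_{\alpha\bar\beta\gamma\bar\sigma}}{n+2}-\frac{(\operatorname{tr}_hB)\,I_{\alpha\bar\beta\gamma\bar\sigma}}{(n+1)(n+2)}.
\end{aligned}
$$

For $n=2$, Case and Gover [CG] introduced the CR invariant $(1,0)$-form
$$\mathcal X_\alpha=\tfrac12S_{\alpha\bar\beta\gamma\bar\sigma}\nabla^{\bar\epsilon}S^{\bar\beta\gamma\bar\sigma}{}_{\bar\epsilon}+\tfrac14\nabla_\alpha|S|^2 .$$
For $a\in\mathbb R$, let $E(a)\subset\mathbb C^3$ be the zero set of
$$\rho=|z_1|^2+|z_2|^2+|w|^2+\operatorname{Re}(aw^2)-1 .$$
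Put $s=|z_1|^2+|z_2|^2$ and $N=|\partial\rho|^2=s+|\rho_w|^2$, and write $\partial_b\varphi=d\varphi|_H$.

**Theorem 3.** *On $E(a)$,*
$$\mathcal X=\frac{3a^4s^3}{8N^5}\,\partial_b\Big(\frac sN\Big). \tag{6}$$
*Moreover, $\mathcal X\equiv0$ if and only if $a=0$* ([RS, Theorem 1.2]).

### Previous work and what is new

Webster computed $S$ for ellipsoids [W3] and for hypersurfaces of revolution [W4]. Theorem 1 is due to Reiter and Son, and theirs is the only earlier proof I know. It uses:

- Son's Gauss equation for semi-isometric immersions into Kähler manifolds [S];
- Li and Luk's formula for the connection forms [LL], followed by a coordinate computation of the second fundamental form;
- Li and Luk's formula for the Ricci tensor [LL];
- a perturbation $\rho+C\rho^2$ and a limit, to allow a singular matrix $(\rho_{j\bar k})$.

The proof in Section 2 needs none of these. We differentiate vector fields that are parallel at one point, so no connection coefficients are computed. We invert the bordered matrix $G$, which is never singular on $M$, so there is only one case. Li and Luk's Ricci formula comes out in a few lines.

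Reiter and Son obtain the nonvanishing of $\mathcal X$ by passing to a pseudo-Einstein contact form, computing and differentiating its torsion, and using Bianchi identities. Case and Takeuchi [CT] later gave other examples with $\mathcal X\ne0$, from perturbations of the sphere and from Calabi–Yau manifolds. Our proof in Section 3 keeps the given contact form and needs one connection coefficient. Formula (6) also corrects a coefficient in [RS]; see the final remark.

Two ideas come from earlier work. The matrix $G$ represents, at $z_0=1$, the Kähler metric with potential $|z_0|^2\rho$, whose use in CR geometry goes back to Fefferman [F] and Webster [W1]. The identities (9) and our treatment of the bracket $[X,\bar Y]$ have counterparts in [S]. No result from these papers is assumed.

## 2. Proof of Theorem 1

### Step 1. A compact form of $K$

On $M$ we have
$$\rho_{\bar k}\bar\xi^k=1,\qquad \rho_{\bar k}P^{l\bar k}=0,\qquad \rho_{j\bar k}\bar\xi^k=r\rho_j,\qquad \rho_j\xi^l+\rho_{j\bar k}P^{l\bar k}=\delta_j^l .$$
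To check the last two, contract the index $j$ with $\xi$ and with $Z_\gamma$, and use (1). These four identities say that $G$ is invertible, with
$$G^{-1}=\begin{pmatrix}-r&\xi^l\\ \bar\xi^k&P^{l\bar k}\end{pmatrix}\qquad(\text{row }k,\ \text{column }l). \tag{7}$$
Introduce the row vector $v_{XZ}=\big(\rho(X,Z),\ \rho_{\bar k}(X,Z)\big)\in\mathbb C^{n+2}$, and let $*$ denote conjugate transpose. By (7), the definition of $K$ reads
$$K(X,\bar Y,Z,\bar W)=v_{XZ}\,G^{-1}v_{YW}^*-\rho(X,\bar Y,Z,\bar W). \tag{8}$$

### Step 2. The connection

Let $D$ denote componentwise differentiation of vector fields along $M$. For tangent fields, $[U,V]=D_UV-D_VU$ and $[D_U,D_V]=D_{[U,V]}$. Taking $(1,0)$-parts in $\mathbb C^{n+1}$ of the last two conditions in (2) gives
$$\nabla_{\bar Y}Z=D_{\bar Y}Z+h(Z,\bar Y)\xi,\qquad \nabla_TZ=D_TZ-iD_Z\xi. \tag{9}$$
It follows that
$$h(\nabla_{\bar Y}Z,\bar W)=\rho(D_{\bar Y}Z,\bar W),\qquad h(\nabla_XZ,\bar W)=\rho(X,Z,\bar W)+\rho(D_XZ,\bar W). \tag{10}$$
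The first identity comes from (9) and (1). Its conjugate and $\nabla h=0$ give $h(\nabla_XZ,\bar W)=X\big(\rho(Z,\bar W)\big)-\rho(Z,D_X\bar W)$, which is the second.

### Step 3. The curvature

Fix $p\in M$. Extend $X,Y,Z,W\in H_p$ to sections of $H$ whose covariant derivatives vanish at $p$, as is possible for any connection. By (9) and (2), at $p$,
$$D_{\bar Y}Z=-h(Z,\bar Y)\xi,\qquad D_{[X,\bar Y]}Z=-ih(X,\bar Y)D_TZ=h(X,\bar Y)D_Z\xi. \tag{11}$$
The first identity and its conjugate apply to any pair of the four fields.

For $(0,1)$-vectors $\bar A$, not necessarily tangent to $M$, put
$$\lambda(\bar A)=\rho(X,Z,\bar A)+\rho(D_XZ,\bar A).$$
Since $\nabla Z=\nabla W=0$ at $p$, (10) gives, at $p$,
$$R(X,\bar Y,Z,\bar W)=X\big(\rho(D_{\bar Y}Z,\bar W)\big)-\bar Y\big(\lambda(\bar W)\big).$$
Expand by the product rule. The two terms $\rho(X,D_{\bar Y}Z,\bar W)$ cancel, and what remains is the sum of
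$$
\begin{aligned}
\text{(a)}\quad&\rho(D_{\bar Y}Z,D_X\bar W),\\
\text{(b)}\quad&\rho(D_{[X,\bar Y]}Z,\bar W)-\rho(D_{\bar Y}X,Z,\bar W),\\
\text{(c)}\quad&-\lambda(D_{\bar Y}\bar W)-\rho(D_XZ,\bar Y,\bar W)-\rho(X,\bar Y,Z,\bar W).
\end{aligned}
$$

By (11), term (a) equals $r\,h(Z,\bar Y)h(X,\bar W)$.

By (11) and the $Z$-derivative of $\rho(\xi,\bar W)=0$, term (b) equals
$$h(X,\bar Y)\big[\rho(D_Z\xi,\bar W)+\rho(Z,\xi,\bar W)\big]=-h(X,\bar Y)\,\rho(\xi,D_Z\bar W)=r\,h(X,\bar Y)h(Z,\bar W).$$

For (c), note that $\lambda$ vanishes on $\bar H_p$ by (10). So $\lambda=c\,\bar\partial\rho$ at $p$ for some $c\in\mathbb C$. Differentiating $\rho(Z)=0$ and $\rho(\bar W)=0$ gives
$$\rho(D_XZ)=-\rho(X,Z),\qquad \rho(D_{\bar Y}\bar W)=-\rho(\bar Y,\bar W).$$
The first of these equations, together with $\lambda=c\,\bar\partial\rho$, says exactly that $v_{XZ}=(c,-D_XZ)\,G$. Using the second, we get
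$$v_{XZ}G^{-1}v_{YW}^*=c\,\rho(\bar Y,\bar W)-\rho(D_XZ,\bar Y,\bar W)=-\lambda(D_{\bar Y}\bar W)-\rho(D_XZ,\bar Y,\bar W).$$
By (8), term (c) is therefore $K(X,\bar Y,Z,\bar W)$. This proves $R=K+rI$.

### Step 4. The trace

Now regard $X,Y\in H_p$ as constant vectors in $\mathbb C^{n+1}$, and denote derivatives of $G$ along them by subscripts. Put
$$\Theta=G_XG^{-1}G_{\bar Y}-G_{X\bar Y}.$$
Since $(0,Z)G_X=v_{XZ}$ and $G$ is Hermitian, (8) becomes
$$K(X,\bar Y,Z,\bar W)=(0,Z)\,\Theta\,(0,W)^*.$$
Differentiating Jacobi's formula $(\log|J|)(X)=\operatorname{tr}(G_XG^{-1})$ along $\bar Y$ gives
$$L(X,\bar Y)=-\operatorname{tr}(\Theta G^{-1}).$$

The top row of $G_X$ equals $(0,X)G$ identically. Hence the top row of $\Theta$ is $(0,X)G_{\bar Y}-(0,X)G_{\bar Y}=0$. In the same way, the left column of $G_{\bar Y}$ is $G(0,Y)^*$, so the left column of $\Theta$ vanishes. Thus only the block $P$ of (7) contributes to the trace:
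$$-L(X,\bar Y)=\Theta_{j\bar k}P^{j\bar k}=h^{\gamma\bar\sigma}K(X,\bar Y,Z_\gamma,\bar Z_\sigma).$$

This completes (4) and gives $\mathrm{Ric}=-L+(n+1)rh$. Substitute into (3). The coefficient of $rI$ is $1-\frac{2(n+1)}{n+2}+\frac n{n+2}=0$, and (5) remains. ∎

**Proof of Corollary 2.** Here $\xi^j=\rho_{\bar j}/|\partial\rho|^2$, so $r=|\partial\rho|^{-2}$. All mixed derivatives of $\rho$ of order at least three vanish, so $K_{\alpha\bar\beta\gamma\bar\sigma}=-r\,h_{\alpha\gamma}h_{\bar\beta\bar\sigma}$. Then (4) gives the formula for $R$ and shows that $L=rB$. Now (5) gives the formula for $S$. ∎

## 3. Proof of Theorem 3

We have $\rho_w=\bar w+aw$ and $\rho=s+\operatorname{Re}(w\rho_w)-1$, so $N>0$ on $E(a)$. By continuity it suffices to prove (6) on the dense set where $s>0$. There $H$ has the orthonormal frame
$$e_1=\mu\,(z_1\partial_1+z_2\partial_2)-\sqrt{s/N}\,\partial_w,\qquad e_2=\frac{\bar z_1\partial_2-\bar z_2\partial_1}{\sqrt s},\qquad\text{where }\mu=\frac{\rho_w}{\sqrt{sN}}.$$
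We have $e_1s=\mu s$. The field $e_2$ annihilates $s$, $w$ and $\bar w$, so $D_{e_2}e_1=\mu e_2$. By (10) and $\nabla h=0$,
$$h(\nabla_{e_2}e_1,\bar e_2)=\mu=-h(e_1,\nabla_{e_2}\bar e_2). \tag{12}$$

**The tensor $S$.** In this frame the only $h_{\alpha\gamma}$ that can be nonzero is $h_{11}=as/N$. Corollary 2 gives
$$S_{1\bar11\bar1}=S_{2\bar22\bar2}=f,\qquad S_{1\bar12\bar2}=S_{2\bar11\bar2}=S_{1\bar22\bar1}=S_{2\bar21\bar1}=-f,\qquad f=-\frac{a^2s^2}{6N^3}.$$
All other components vanish, so $|S|^2=6f^2$.

**The form $\mathcal X$.** Put $C_{\beta\bar\gamma\sigma}=\sum_\epsilon(\nabla_{e_\epsilon}S)_{\beta\bar\gamma\sigma\bar\epsilon}$. Like $S$, this tensor is trace-free and symmetric in $\beta,\sigma$. Hence $C_{1\bar22}=C_{2\bar21}=-C_{1\bar11}$, and
$$\mathcal X_1=\tfrac12f\,(C_{1\bar11}-C_{1\bar22}-C_{2\bar21})+\tfrac14e_1(6f^2)=\tfrac32f\,C_{1\bar11}+3f\,e_1f .$$
By $|e_1|=1$ and (12), the two summands of $C_{1\bar11}$ are
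$$
\begin{aligned}
(\nabla_{e_1}S)_{1\bar11\bar1}&=e_1f-2f\big[h(\nabla_{e_1}e_1,\bar e_1)+h(e_1,\nabla_{e_1}\bar e_1)\big]=e_1f,\\
(\nabla_{e_2}S)_{1\bar11\bar2}&=-2\mu S_{2\bar11\bar2}+\mu S_{1\bar11\bar1}=3\mu f .
\end{aligned}
$$
Every other connection term multiplies a vanishing component of $S$. Therefore
$$\mathcal X_1=\tfrac92f\,(e_1f+\mu f)=\frac{9f}{2s}\,e_1(sf).$$

At a given point, the unitary reflection of $\mathbb C^3$ in the vector $e_2$ fixes the point, preserves $\rho$, and sends $e_2$ to $-e_2$. Hence $\mathcal X_2=0$. Since also $e_2(sf)=0$, we obtain $\mathcal X=\frac{9f}{2s}\partial_b(sf)$. Substituting $sf=-\frac{a^2}6(s/N)^3$ gives (6).

**Nonvanishing.** If $a=0$, then $\mathcal X\equiv0$ by (6). Let $a\ne0$. Where $\rho_w\neq0$, the frame $Z_\alpha=\partial_\alpha-(\bar z_\alpha/\rho_w)\partial_w$ satisfies $Z_\alpha s=\bar z_\alpha$ and $Z_\alpha N=-a\bar z_\alpha\rho_{\bar w}/\rho_w$. So (6) reads
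$$\mathcal X(Z_\alpha)=\frac{3a^4s^3\,\bar z_\alpha}{8N^7}\Big(N+as\,\frac{\rho_{\bar w}}{\rho_w}\Big). \tag{13}$$
Choose a small $w\ne0$, real if $a>0$ and imaginary if $a<0$. Then $\rho_w\ne0$ and $a\rho_{\bar w}/\rho_w=|a|$. Choose $z_1\neq0$ with $(z_1,0,w)\in E(a)$. At this point $\mathcal X(Z_1)\ne0$. ∎

**Remark (the divergence).** The counterexample to Hirachi's conjecture in [RS] uses $\operatorname{Re}\nabla^\alpha\mathcal X_\alpha\not\equiv0$. This also follows from (6). At points of $E(a)$ with $w=0$ we have $s=N=1$ and $e_1=-\partial_w$, and the function $s/N=1-|\bar w+aw|^2/N$ has zero differential. At those points, therefore,
$$\nabla^\alpha\mathcal X_\alpha=\tfrac38a^4\sum_\alpha\bar e_\alpha e_\alpha(s/N)=-\tfrac38a^4(1+a^2).$$

**Remark (comparison with [RS]).** Reiter and Son use the contact form $N^{-1/4}\theta$. Since $\mathcal X$ has weight $-2$ [CG], this multiplies (13) by $N^{1/2}$ and gives
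$$\frac{a^4s^3\,\bar z_\alpha}{24N^{13/2}}\Big(9N+9as\,\frac{\rho_{\bar w}}{\rho_w}\Big).$$
In the version of [RS] dated April 2, 2020, the last formula in the proof of Proposition 4.1 has $N$ in place of $9N$. That proof takes the pseudohermitian torsion to be $-iA_{\alpha\beta}=rh_{\alpha\beta}$, whereas their Corollary 2.3 gives $-iA_{\alpha\beta}=-rh_{\alpha\beta}$. With the latter sign, the coefficient $4-3$ of $N$ in their computation becomes $4+5$, in agreement with (13). Their nonvanishing conclusions are unaffected.
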